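\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\mathcal L_a}
\newcommand{\Hd}{\dot H^1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of threshold scattering for NLS$_a$]{A Short Proof of Threshold Scattering for the Energy-Critical NLS with a Repulsive Inverse-Square Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ma, Song, Yang and Zhang on the focusing energy-critical NLS with a repulsive inverse-square potential in dimensions $d=4,5,6$: a solution with the energy of the free ground state and with smaller kinetic energy is global and scatters. We study the first time at which the solution leaves a small ball around one fixed ground state. A weak limit shows that it leaves near another ground state, and a Virial inequality derived from the sharp Sobolev inequality shows that this is impossible. The argument uses no profile decomposition, spectral coercivity, modulation or bootstrap.
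\end{abstract}

\maketitle

\section{Introduction}

Let $a\ge0$ and $\la=-\Delta+\frac a{|x|^2}$. This paper concerns the Cauchy problem
\begin{equation}\label{NLSa}
\begin{cases}(i\partial_t-\la)u=-F(u),\qquad F(u)=|u|^{\frac4{d-2}}u,\\
u(0)=u_0\in\Hd(\R^d),\end{cases}\tag{NLS$_a$}
\end{equation}
in dimensions $d\in\{4,5,6\}$. We call (NLS$_0$) the free equation. By Hardy's inequality, $\|f\|_{\Hd_a}=\|\la^{1/2}f\|_{L^2}$ is an equivalent norm on $\Hd$. We write $2^*=\frac{2d}{d-2}$ and $S(I)=L^{\frac{2(d+2)}{d-2}}_{t,x}(I\times\R^d)$.

\begin{definition}[Solution]
A solution on an interval $I\ni0$ is a function $u\in C(I;\Hd)$ that lies in $S(J)$ for each compact $J\subset I$ and satisfies
\[
u(t)=e^{-it\la}u_0+i\int_0^te^{-i(t-s)\la}F(u(s))\,ds,\qquad t\in I.
\]
\end{definition}

The conserved energy is
\[
E_a(u)=\tfrac12\|u\|_{\Hd_a}^2-\tfrac1{2^*}\|u\|_{2^*}^{2^*}.
\]
The free equation has the stationary solution $W(x)=(d(d-2))^{\frac{d-2}4}(1+|x|^2)^{-\frac{d-2}2}$. We set
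\[
A=\|W\|_{\Hd}^2=\|W\|_{2^*}^{2^*},\qquad\text{so that}\qquad E_0(W)=A/d.
\]
By a \emph{ground state} we mean any function $e^{i\theta}\lambda^{\frac{d-2}2}W(\lambda x+x_0)$ with $\theta\in\R$, $\lambda>0$ and $x_0\in\R^d$.

\begin{proposition}[Sharp Sobolev embedding, \cite{Au76,Ta76,Li85}]\label{P:Sob}
For all $f\in\Hd$,
\begin{equation}\label{deficit}
D(f):=\|f\|_{\Hd}^2-A^{2/d}\|f\|_{2^*}^2\ge0,
\end{equation}
with equality exactly for the constant multiples of ground states. If $\|f_n\|_{\Hd}^2\to A$ and $\|f_n\|_{2^*}^{2^*}\to A$, then $e^{i\theta_n}\lambda_n^{\frac{d-2}2}f_n(\lambda_n\cdot+x_n)\to W$ in $\Hd$ for suitable $\theta_n,\lambda_n,x_n$.
\end{proposition}

We recall what is known for the free equation. Scattering below the energy of $W$ was proved by Kenig and Merle \cite{KM06} for radial data, and by Killip and Visan \cite{KV10} and Dodson \cite{Do19} for general data. At the energy of $W$, radial solutions were classified by Duyckaerts and Merle \cite{DM09} and by Li and Zhang \cite{LZ09}. Below the kinetic threshold, the radial assumption was removed in \cite[Theorem 1.3]{MMMZ25} for $d=4$ and in \cite{SZ23} for $d\ge5$. The appendix of \cite{MMMZ25} revisits the case $d\ge5$ to address gaps that its authors found in \cite{SZ23}. We need only the following part of these results.

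\begin{theorem}[\cite{KV10,Do19,SZ23,MMMZ25}]\label{T:free}
Let $v$ be a maximal-lifespan solution of the free equation with $\|v(0)\|_{\Hd}<\|W\|_{\Hd}$ and $E_0(v)\le E_0(W)$. Then $v$ is global. If $E_0(v)<E_0(W)$, then $v\in S(\R)$. If $E_0(v)=E_0(W)$, then $v\in S((-\infty,0])$ or $v\in S([0,\infty))$.
\end{theorem}

For a repulsive potential, Yang and Zhang proved scattering under a uniform kinetic gap.

\begin{theorem}[\cite{YZ23}]\label{T:gap}
Let $a>0$ and let $u$ be a solution of \eqref{NLSa} with maximal lifespan $I$. If $\sup_{t\in I}\|u(t)\|_{\Hd_a}<\|W\|_{\Hd}$, then $I=\R$ and $u\in S(\R)$.
\end{theorem}

Our purpose is to give a new proof of the following theorem of Ma, Song, Yang and Zhang \cite{MSYZ26}.

\begin{theorem}[Threshold scattering]\label{thm1}
Let $a>0$ and $d\in\{4,5,6\}$. Suppose that $u_0\in\Hd(\R^d)$ satisfies
\begin{equation}\label{cond}
E_a(u_0)=E_0(W),\qquad\|u_0\|_{\Hd_a}<\|W\|_{\Hd}.
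\end{equation}
Then the maximal-lifespan solution $u$ of \eqref{NLSa} is global, $\|u\|_{S(\R)}<\infty$, and there are $u_\pm\in\Hd$ such that $\|u(t)-e^{-it\la}u_\pm\|_{\Hd}\to0$ as $t\to\pm\infty$.
\end{theorem}

Theorems of this kind were proved earlier for the 3D cubic NLS outside an obstacle \cite{DLR22} and with a repulsive potential \cite{MMZ23}. The proof in \cite{MSYZ26} starts from Theorems \ref{T:free} and \ref{T:gap}, as ours does. It then obtains almost periodicity from a nonlinear profile decomposition, establishes global existence, and carries out a modulation analysis based on the coercivity of the linearized energy. A Virial bootstrap controls the modulation parameters, and a second compactness argument finishes the proof. We use none of these steps.

\medskip

Our argument runs as follows. A non-scattering solution comes arbitrarily close to ground states, and it converges weakly to zero along the same times. After each close approach it must therefore leave the $\eps$-ball around the ground state it approached. A weak limit shows that the exit points converge, modulo symmetries, to a ground state. On the other hand, inside the ball we prove
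\[
\|\partial_tu\|_{\dot H^{-1}}\lesssim\frac d{dt}M(u),
\]
where $M$ is a quadratic functional that vanishes on every ground state. Thus the solution cannot travel from one ground state to a different one. This inequality comes from Taylor's formula for the nonnegative functional $D$, and it replaces both the modulation analysis and the bootstrap.

Several ideas are borrowed. Bounding a first variation by the deficit in a sharp inequality goes back to Banica \cite{Ba04}, and was used at the threshold in \cite{DR10}. The functional $M$ is a finite-rank substitute for the localized Virial quantity of \cite{DM09,MSYZ26}. The quadratic smallness of the potential term in \eqref{quad} appears in \cite{MSYZ26} as a consequence of modulation. The study of exits after close approaches is in the spirit of \cite{NS12}. For the free 3D equation, Chen and Wang \cite{CW26} identify limits of such exits by a hyperbolic ejection argument. Weak continuity of critical flows goes back to \cite{BG99}.

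\medskip

Section \ref{S:pre} contains the local theory and two variational lemmas. Section \ref{S:compact} proves compactness at the exit times, and Section \ref{S:rigid} proves the Virial inequality. Theorem \ref{thm1} is deduced in Section \ref{S:main}.

\section{Preliminaries}\label{S:pre}

\textbf{Notations.} From now on $a>0$, and implicit constants may depend on $a$ and $d$. We regard $\Hd$ as a real Hilbert space, write $\wto$ for weak convergence in it, and put $\langle f,g\rangle=\re\int f\bar g$. We use the norms
\[
\|u\|_{X(I)}=\|\nabla u\|_{L_t^{\frac{2(d+2)}{d-2}}L_x^{\frac{2d(d+2)}{d^2+4}}(I\times\R^d)},\qquad
\|G\|_{N(I)}=\|G\|_{L^2_tL_x^{\frac{2d}{d+2}}(I\times\R^d)}.
\]
Sobolev's and H\"older's inequalities give
\begin{equation}\label{nonlin}
\|u\|_{S(I)}\lesssim\|u\|_{X(I)},\qquad\|\nabla F(u)\|_{N(I)}\lesssim\|u\|_{S(I)}^{\frac4{d-2}}\|u\|_{X(I)}.
\end{equation}
Translating a solution moves the pole of the potential, so for $y\in\R^d$ we set
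\[
V_y=\frac a{|x-y|^2},\qquad\mathcal L^y=-\Delta+V_y,\qquad P_y(f)=\int V_y|f|^2\,dx.
\]
Hardy's inequality gives $P_y(f)\lesssim\|f\|_{\Hd}^2$ uniformly in $y$. By density of $C_c^\infty$,
\begin{equation}\label{far}
P_y(f)\to0\quad\text{as }|y|\to\infty,\qquad\text{for each }f\in\Hd.
\end{equation}

The next two lemmas are standard. Both hold for $\mathcal L=-\Delta$ and for $\mathcal L=\mathcal L^y$, with constants independent of $y$. The second estimate in Lemma \ref{L:Str} uses the equivalence of Sobolev norms from \cite{KMVZZ18}.

\begin{lemma}[Strichartz estimates, \cite{KT98,BPST03}]\label{L:Str}
If $(i\partial_t-\mathcal L)w=G$ on $I\ni0$, then
\begin{align*}
\|w\|_{L_{t,x}^{2(d+2)/d}(I\times\R^d)}&\lesssim\|w(0)\|_{L^2}+\|G\|_{N(I)},\\
\|w\|_{C(I;\Hd)}+\|w\|_{X(I)}&\lesssim\|w(0)\|_{\Hd}+\|\nabla G\|_{N(I)}.
\end{align*}
\end{lemma}

\begin{lemma}[Local theory, \cite{KM06,KV10,KMVZZ17}]\label{L:local}
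Consider $(i\partial_t-\mathcal L)u=-F(u)$ with $u(0)=f\in\Hd$.
\begin{enumerate}
\item[\rm(i)] There is a unique maximal-lifespan solution, defined on an open interval $(-T_*,T^*)$, and it conserves energy. If $u\in S([0,T^*))$, then $T^*=\infty$ and $\|u(t)-e^{-it\mathcal L}u_+\|_{\Hd}\to0$ as $t\to\infty$ for some $u_+\in\Hd$. The same holds backward in time.
\item[\rm(ii)] There is $\eta>0$ with the following property. If $\|f\|_{\Hd}^2\le A$ and $\|e^{-it\mathcal L}f\|_{S(J)}\le\eta$ on an interval $J\ni0$, then $u$ exists on $J$ and $\|u\|_{X(J)}\lesssim1$.
\end{enumerate}
\end{lemma}

Part (ii) is the usual stability theorem (for $\la$ and $d\le6$, see \cite[Section 2]{KMVZZ17}) applied to the approximate solution $e^{-it\mathcal L}f$, whose error is small by \eqref{nonlin}.

Let $\mathcal K_y$ be the set of translates $f(\cdot-y)$ of functions $f$ satisfying \eqref{cond}, that is,
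\[
\mathcal K_y=\bigl\{f\in\Hd:\ E_0(f)+\tfrac12P_y(f)=E_0(W),\ \ \|f\|_{\Hd}^2+P_y(f)<A\bigr\}.
\]
A \emph{threshold solution with pole $y$} is a maximal-lifespan solution of $i\partial_tu=\mathcal L^yu-F(u)$ with initial data in $\mathcal K_y$. Both sides of this equation are continuous in $t$ with values in $\dot H^{-1}$. We put
\[
\delta(f)=A-\|f\|_{2^*}^{2^*}.
\]

\begin{lemma}[Coercivity of energy]\label{L:coer}
A threshold solution with pole $y$ stays in $\mathcal K_y$. Every $f\in\mathcal K_y$ satisfies $\delta(f)>0$ and
\begin{gather}
\|f\|_{\Hd}^2+P_y(f)=A-\tfrac2{2^*}\delta(f),\label{kin}\\
D(f)+P_y(f)\le\delta(f)^2/A.\label{quad}
\end{gather}
\end{lemma}

\begin{proof}
The identity \eqref{kin} restates the energy condition. Given that condition, $f\in\mathcal K_y$ is thus equivalent to $\delta(f)>0$. Suppose that \eqref{kin} holds and $s=\delta(f)/A\ge0$. Then $f\ne0$, so $s<1$. With $\gamma=2/2^*\in(0,1)$, convexity gives $(1-s)^\gamma\ge(1-s)(1+(1-\gamma)s)$. Hence
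\[
D(f)+P_y(f)=A\bigl[1-\gamma s-(1-s)^\gamma\bigr]\le As^2,
\]
which is \eqref{quad}. Since $D(f)\ge0$ and $P_y(f)>0$, it also excludes $s=0$. Therefore the continuous function $\delta(u(t))$ remains positive along a threshold solution.
\end{proof}

\begin{lemma}\label{L:BL}
If $f_n\in\mathcal K_{y_n}$ and $f_n\wto f$, then $\|f\|_{\Hd}^2\le A$ and $E_0(f)\le E_0(W)$. If $E_0(f)=E_0(W)$, then $f_n\to f$ in $\Hd$.
\end{lemma}

\begin{proof}
Let $g_n=f_n-f$. Then $\|f\|_{\Hd}^2+\|g_n\|_{\Hd}^2\le A+o(1)$, so \eqref{deficit} gives $\|g_n\|_{2^*}^{2^*}\le\|g_n\|_{\Hd}^2+o(1)$. By the Brezis--Lieb lemma \cite{BL83},
\[
E_0(W)\ge E_0(f_n)=E_0(f)+E_0(g_n)+o(1)\ge E_0(f)+\tfrac1d\|g_n\|_{\Hd}^2+o(1).\qedhere
\]
\end{proof}

\section{Compactness at the exit times}\label{S:compact}

In this section $|y_n|\to\infty$, and $u_n$ is a threshold solution with pole $y_n$. We first compare the linear flows. The following fact is \cite[Corollary 3.5]{KMVZZ17} when $d=3$, and we include a proof for our dimensions.

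\begin{lemma}\label{L:lin}
For every $\psi\in\Hd$, we have $\|e^{-it\mathcal L^{y_n}}\psi-e^{it\Delta}\psi\|_{S(\R)}\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Str} we may assume $\psi\in C_c^\infty$. Let $w_n=e^{-it\mathcal L^{y_n}}\psi$ and $w=e^{it\Delta}\psi$. The explicit formula for $e^{it\Delta}$ gives $|w(t,x)|\lesssim_\psi\langle t\rangle^{-d/2}\langle x/\langle t\rangle\rangle^{-d}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. By scaling,
\[
\|V_{y_n}w(t)\|_{\frac{2d}{d+2}}\lesssim_\psi\langle t\rangle^{-1}m\bigl(y_n/\langle t\rangle\bigr),\qquad m(z):=\bigl\||x-z|^{-2}\langle x\rangle^{-d}\bigr\|_{\frac{2d}{d+2}}.
\]
The function $m$ is bounded and vanishes at infinity, so $\|V_{y_n}w\|_{N(\R)}\to0$ by dominated convergence. Since $(i\partial_t-\mathcal L^{y_n})(w_n-w)=V_{y_n}w$, Lemma \ref{L:Str} shows that $w_n-w\to0$ in $L_{t,x}^{2(d+2)/d}$.

Because $V_{y_n}\ge0$, we have $|(1+\mathcal L^{y_n})^{-2}g|\le(1-\Delta)^{-2}|g|$ pointwise. As $H^4\subset L^\infty$, it follows that $\|w_n\|_{L^\infty_{t,x}}\lesssim\|(1+\mathcal L^{y_n})^2\psi\|_{L^2}\lesssim_\psi1$ for large $n$. Interpolation completes the proof.
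\end{proof}

Let $C_0$ be a constant with $\|e^{-it\mathcal L^y}f\|_{S(\R)}\le C_0\|f\|_{\Hd}$ for all $f$ and $y$. Fix $\eps_1>0$ such that $(C_0+1)\eps_1<\eta$ and
\begin{equation}\label{lower}
\inf\bigl\{\|f\|_{L^{2^*}(|x|\le1)}:\ \|f-W\|_{\Hd}\le\eps_1\bigr\}>0.
\end{equation}
Fix also $\tau>0$ such that $\|e^{it\Delta}W\|_{S([-2\tau,2\tau])}\le\eps_1$.

\begin{lemma}[Weak continuity]\label{L:weak}
Let $J\ni t_0$ be a closed interval, possibly unbounded. Suppose that $u_n(t_0)\wto\phi$ and that, for some $\psi\in\Hd$,
\[
\limsup_{n\to\infty}\|u_n(t_0)-\psi\|_{\Hd}\le\eps_1,\qquad\|e^{i(t-t_0)\Delta}\psi\|_{S(J)}\le\eps_1.
\]
Then for large $n$, $u_n$ exists on $J$ and belongs to $S(J)$. Moreover, the solution $v$ of the free equation with $v(t_0)=\phi$ exists on $J$, and $u_n(s_n)\wto v(s)$ whenever $s_n\to s$ in $J$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:lin}, $\|e^{-i(t-t_0)\mathcal L^{y_n}}u_n(t_0)\|_{S(J)}\le\eta$ for large $n$. By Lemma \ref{L:local}(ii), $u_n$ then exists on $J$ and is bounded in $X(J)$. It is also bounded in $L^\infty_t\Hd$, so $\partial_tu_n$ is bounded in $L^\infty_t\dot H^{-1}$. By Arzel\`a--Ascoli, every subsequence has a further subsequence along which $u_n(s_n)\wto z(s)$ whenever $s_n\to s$ in $J$. The limit $z$ is weakly continuous, lies in $L^\infty_t\Hd\cap X(J)$, and has $z(t_0)=\phi$.

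Rellich's theorem gives $F(u_n(t))\to F(z(t))$ in $L^1_{\rm loc}$ for each $t$. Also $V_{y_n}\to0$ locally uniformly. Hence $(i\partial_t+\Delta)z=-F(z)$ in the sense of distributions. By \eqref{nonlin}, $\nabla F(z)\in N(J)$. Lemma \ref{L:Str} and uniqueness for the linear equation now show that $z\in C(J;\Hd)$ and that $z$ satisfies Duhamel's formula. Thus $z=v$, and the whole sequence converges.
\end{proof}

\begin{proposition}\label{P:compact}
Suppose that $u_n(0)\to W$ in $\Hd$, that $\|u_n(t)-W\|_{\Hd}\le\eps_1$ for $0\le t\le\ell_n$, and that each $u_n$ has infinite $S$-norm on its forward lifespan. Then a subsequence of $u_n(\ell_n)$ converges in $\Hd$ to a ground state.
\end{proposition}

\begin{proof}
Put $\tilde u_n(t)=u_n(\ell_n+t)$. After passing to a subsequence, $\tilde u_n(0)\wto\phi$ and $\ell_n\to\ell\in[0,\infty]$. Let $v$ be the maximal-lifespan solution of the free equation with $v(0)=\phi$.

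\medskip
\noindent\textbf{Step 1: $v$ does not scatter backward.}
Apply Lemma \ref{L:weak} to $\tilde u_n$ with $\psi=W$ and $J=[t_0-2\tau,t_0+2\tau]$, first at $t_0=0$ and then successively at those $t_0=-\tau,-2\tau,\dots$ which exceed $-\ell$. We find that $v$ exists on an open interval containing $[-\ell,0]\cap\R$, and that $\tilde u_n(s_n)\wto v(s)$ whenever $s_n\to s$ in this interval.

If $\ell<\infty$, then $v(-\ell)$ is the weak limit of $\tilde u_n(-\ell_n)=u_n(0)$. Hence $v(-\ell)=W$ and $v\equiv W$. If $\ell=\infty$, then each $v(t)$ with $t\le0$ is a weak limit of points of the closed $\eps_1$-ball around $W$. In both cases $\|v(t)-W\|_{\Hd}\le\eps_1$ for all $t\le0$. By \eqref{lower} and H\"older's inequality, $\|v\|_{S((-\infty,0])}=\infty$.

\medskip
\noindent\textbf{Step 2: $\|\phi\|_{\Hd}^2=A$.}
Suppose not. Lemma \ref{L:BL} gives $\|\phi\|_{\Hd}^2<A$ and $E_0(\phi)\le E_0(W)$. By Step 1 and Theorem \ref{T:free}, $v$ is global, $E_0(v)=E_0(W)$, and $v$ scatters forward in time.

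We can therefore split $[0,\infty)$ into intervals $J_j=[T_j,T_{j+1}]$ for $0\le j<k$ and $J_k=[T_k,\infty)$, with $T_0=0$, so that
\[
\|e^{i(t-T_j)\Delta}v(T_j)\|_{S(J_j)}\le\eps_1,\qquad0\le j\le k.
\]
Indeed, by scattering this holds on $J_k$ if $T_k$ is large. Since $v([0,T_k])$ is compact in $\Hd$, it holds on the other intervals if they are short.

Assume that $\tilde u_n(T_j)\wto v(T_j)$, as is the case for $j=0$. Since $E_0(v(T_j))=E_0(W)$, Lemma \ref{L:BL} shows that the convergence is strong. So Lemma \ref{L:weak} applies on $J_j$ with $\psi=v(T_j)$. It gives $\tilde u_n\in S(J_j)$ for large $n$ and, if $j<k$, $\tilde u_n(T_{j+1})\wto v(T_{j+1})$. By induction, $\tilde u_n\in S([0,\infty))$ for large $n$, contrary to the hypothesis.

\medskip
Since $\|\tilde u_n(0)\|_{\Hd}^2<A$, Step 2 implies that $\tilde u_n(0)\to\phi$ strongly. Together with $E_0(\phi)\le E_0(W)$, it also gives $\|\phi\|_{2^*}^{2^*}\ge A$. By Proposition \ref{P:Sob}, $\phi$ is a ground state.
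\end{proof}

\section{A rigidity result}\label{S:rigid}

We now show that a threshold solution near $W$ cannot move without increasing a certain functional. This section is independent of Section \ref{S:compact}.

\begin{theorem}\label{T:rigid}
There are constants $\eps_2,Y>0$ and a continuous functional $M:\Hd\to\R$, vanishing on all ground states, with the following property. If $u$ is a threshold solution with pole $y$, $|y|\ge Y$, and $\|u(t)-W\|_{\Hd}\le\eps_2$ for $0\le t\le\ell$, then
\begin{equation}\label{rigid}
|\langle u(\ell)-u(0),h\rangle|\lesssim\|h\|_{\Hd}\bigl[M(u(\ell))-M(u(0))\bigr]\qquad\text{for all }h\in C_c^\infty.
\end{equation}
\end{theorem}

\begin{proof}
Write $u=u(t)$, $\delta=\delta(u(t))$ and $r=i\partial_tu=\mathcal L^yu-F(u)$. Note that $0<\delta\lesssim\eps_2$. We will decrease $\eps_2$ finitely many times, and no implicit constant grows when we do so.

\medskip
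\noindent\textbf{Step 1: The speed is $O(\delta)$.}
Since $2^*>2$, the functional $D$ is of class $C^2$ on $\Hd\setminus\{0\}$. Direct differentiation gives
\[
\tfrac12D'(u)h=\langle\nabla u,\nabla h\rangle-\kappa\langle F(u),h\rangle,\qquad\kappa=(1-\delta/A)^{-2/d}.
\]
Consequently, for $h\in\Hd$,
\begin{equation}\label{res}
\langle r,h\rangle=(\kappa-1)\langle F(u),h\rangle+\tfrac12D'(u)h+\langle V_yu,h\rangle,
\qquad\frac{2\delta}{dA}\le\kappa-1\lesssim\delta.
\end{equation}
By Cauchy--Schwarz and \eqref{quad},
\begin{equation}\label{pot}
|\langle V_yu,h\rangle|\le\delta\,\bigl(P_y(h)/A\bigr)^{1/2}.
\end{equation}
Let $K=4d/A$. We have $D(u\pm K\delta h)\ge0$ by \eqref{deficit}, and $D(u)\le\delta^2/A$ by \eqref{quad}. Provided that $K\delta\|h\|_{\Hd}<\|u\|_{\Hd}$, Taylor's formula therefore yields
\begin{equation}\label{taylor}
|D'(u)h|\le\delta\Bigl(\frac1{4d}+\frac K2\sup_{|s|\le K\delta}\bigl|D''(u+sh)[h,h]\bigr|\Bigr).
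\end{equation}
The Hessian $D''$ is bounded near $W$. Taking $\|h\|_{\Hd}=1$ in \eqref{res}--\eqref{taylor}, we obtain for small $\eps_2$
\begin{equation}\label{speed}
\|\partial_tu\|_{\dot H^{-1}}=\|r\|_{\dot H^{-1}}\lesssim\delta.
\end{equation}

\medskip
\noindent\textbf{Step 2: A direction in which $r$ has a sign.}
The curve $\mu\mapsto\mu^{d/2}W(\mu\,\cdot)$ is $C^1$ in $\Hd$ and consists of minimizers of $D$, so $D'$ vanishes along it. Its tangent at $\mu=1$ is $\Lambda W=\frac d2W+x\cdot\nabla W$. Differentiating along the curve, and integrating by parts for the second identity, we get
\[
D''(W)[\Lambda W,\Lambda W]=0,\qquad\langle F(W),\Lambda W\rangle=\Bigl(\frac d2-\frac d{2^*}\Bigr)A=A.
\]
Let $\chi\in C_c^\infty$ be real and equal to $1$ near the origin. Put $\chi_R=\chi(\cdot/R)$ and
\[
Z=\chi_R\Lambda W+\tfrac12(x\cdot\nabla\chi_R)W\in C_c^\infty.
\]
Then $ZW=\frac12\operatorname{div}(x\chi_RW^2)$, so $\int ZW=0$. The decay of $W$ gives $Z\to\Lambda W$ in $\Hd$ as $R\to\infty$. We may thus fix $R$ so that
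\[
\langle F(W),Z\rangle>\frac A2,\qquad\frac K2\bigl|D''(W)[Z,Z]\bigr|<\frac1{4d}.
\]
If $\eps_2$ is small, then by continuity the first inequality persists with $u$ in place of $W$, and the second with $u+sZ$, $|s|\le K\delta$, in place of $W$. By \eqref{far}, we can choose $Y$ so that $(P_y(Z)/A)^{1/2}\le\frac1{4d}$ for $|y|\ge Y$. Now \eqref{res}--\eqref{taylor} with $h=Z$ give
\begin{equation}\label{sign}
\langle r,Z\rangle\ge\frac\delta d-\frac\delta{4d}-\frac\delta{4d}=\frac\delta{2d}.
\end{equation}

\medskip
\noindent\textbf{Step 3: The functional.}
Fix a real $\zeta\in C_c^\infty$ with $\int W\zeta=1$, and define
\[
M(f)=\im\Bigl(\,\overline{\int fZ\,dx}\ \int f\zeta\,dx\Bigr).
\]
This functional is continuous. It vanishes on every constant multiple of a real function, and in particular on every ground state.

Let $\alpha(t)=\int u(t)Z$ and $\beta(t)=\int u(t)\zeta$. Since $\int WZ=0$ and $\int W\zeta=1$, we have $|\alpha|+|\beta-1|\lesssim\eps_2$. By \eqref{speed}, $|\alpha'|+|\beta'|\lesssim\delta$. Finally, $\alpha'=-i\int rZ$, so $\im\overline{\alpha'}=\langle r,Z\rangle$. Hence, by \eqref{sign},
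\[
\frac d{dt}M(u)=\im\bigl(\overline{\alpha'}\beta+\bar\alpha\beta'\bigr)=\langle r,Z\rangle+O(\eps_2\delta)\ge\frac\delta{4d}
\]
once $\eps_2$ is small enough. Combined with \eqref{speed}, this gives $\|\partial_tu\|_{\dot H^{-1}}\lesssim\frac d{dt}M(u)$. Integrating over $[0,\ell]$ proves \eqref{rigid}.
\end{proof}

\section{Proof of the main result}\label{S:main}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $I=(-T_*,T^*)$ be the maximal lifespan of $u$. By Lemma \ref{L:local}(i), it suffices to show that $u\in S(I)$. Suppose that this fails.

\medskip
\noindent\textbf{Step 1: Close approaches.}
The function $u$ is a threshold solution with pole $0$. By Theorem \ref{T:gap} and \eqref{kin}, there are times $t_n\in I$ with $\delta(u(t_n))\to0$. Since $\delta(u(t))$ is positive and continuous, $t_n$ leaves every compact subset of $I$. After passing to a subsequence, and replacing $u(t)$ by $\overline{u(-t)}$ if necessary, we may assume $t_n\nearrow T^*$. By \eqref{quad} and \eqref{kin},
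\begin{equation}\label{hardy0}
\int\frac{|u(t_n)|^2}{|x|^2}\,dx\to0,\qquad\|u(t_n)\|_{\Hd}^2\to A,\qquad\|u(t_n)\|_{2^*}^{2^*}\to A.
\end{equation}
Proposition \ref{P:Sob} provides parameters for which
\[
u_n(t,x)=e^{i\theta_n}\lambda_n^{\frac{d-2}2}u(t_n+\lambda_n^2t,\lambda_nx+x_n)
\]
satisfies $u_n(0)\to W$ in $\Hd$. Each $u_n$ is a threshold solution with pole $y_n=-x_n/\lambda_n$. By \eqref{hardy0}, $P_{y_n}(u_n(0))\to0$, so Hardy's inequality gives $P_{y_n}(W)\to0$. Since $P_y(W)\gtrsim(1+|y|)^{-2}$, we conclude that $|y_n|\to\infty$.

Lemma \ref{L:weak} with $\phi=\psi=W$ shows that $u_n$ exists on $[0,\tau]$ for large $n$, and that $u_n(t)\wto W$ there. By scaling and lower semicontinuity,
\[
\liminf_{n\to\infty}\|u\|_{S([t_n,T^*))}\ge\|W\|_{S([0,\tau])}>0.
\]
As $t_n\nearrow T^*$, this forces $\|u\|_{S([t_n,T^*))}=\infty$ for every $n$. Thus each $u_n$ has infinite $S$-norm on its forward lifespan.

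\medskip
\noindent\textbf{Step 2: Exit times.}
Fix $0<\eps<\min\{\eps_1,\eps_2,\|W\|_{\Hd}\}$ and take $n$ so large that $\|u_n(0)-W\|_{\Hd}<\eps$. By \eqref{hardy0}, $u(t_m)\wto0$ as $m\to\infty$. For fixed $n$ we therefore have $u_n(\lambda_n^{-2}(t_m-t_n))\wto0$ as $m\to\infty$. The closed $\eps$-ball around $W$ is weakly closed and does not contain $0$, so $u_n$ must leave it at a positive time. Hence there is a first time $\ell_n>0$ with
\[
\|u_n(\ell_n)-W\|_{\Hd}=\eps.
\]

\medskip
\noindent\textbf{Step 3: Contradiction.}
By Proposition \ref{P:compact}, a subsequence of $u_n(\ell_n)$ converges in $\Hd$ to a ground state $\phi$. In particular, $\|\phi-W\|_{\Hd}=\eps$. For large $n$, Theorem \ref{T:rigid} applies to $u_n$ on $[0,\ell_n]$. Letting $n\to\infty$ in \eqref{rigid}, we obtain
\[
|\langle\phi-W,h\rangle|\lesssim\|h\|_{\Hd}\bigl[M(\phi)-M(W)\bigr]=0\qquad\text{for all }h\in C_c^\infty.
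\]
Thus $\phi=W$, which contradicts $\|\phi-W\|_{\Hd}=\eps$.
\end{proof}

\end{document}
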